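\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\overline{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\operatorname{Prob}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title[Complete bounded immersions]{Complete bounded holomorphic immersions of
strongly pseudoconvex domains with arbitrary positive codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every bordered Riemann surface is known to be a complete curve properly
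immersed in the ball of $\C^2$. We prove the corresponding statement in all
dimensions, with no loss in the codimension: every holomorphic immersion of the
closure of a strongly pseudoconvex Stein domain into a ball of higher dimension
can be approximated by complete proper holomorphic immersions. In particular,
the unit ball of $\C^n$ can be immersed as a complete bounded hypersurface of
$\C^{n+1}$.

As a consequence, such a domain admits a complete bounded immersion into $\C^N$
if and only if $N$ exceeds its dimension and its tangent bundle embeds
topologically in the trivial bundle of rank $N$.
\end{abstract}
\maketitle

\section{Introduction}

Yang \cite{Y} asked whether a complete immersed complex submanifold of $\C^N$
can be bounded. Jones \cite{J} constructed such a disc in $\C^2$, and
Mart\'\i n, Umehara and Yamada \cite{MUY} obtained curves of every genus.
Alarc\'on and L\'opez \cite{AL} prescribed the topology, and Alarc\'on and
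Forstneri\v c \cite{AF} prescribed the complex structure: every bordered
Riemann surface admits a complete proper holomorphic immersion into the unit
ball $\B^2\subset\C^2$. In this paper we prescribe the complex structure in all
dimensions. We obtain:
\begin{itemize}
\item complete proper holomorphic immersions $\B^n\to\B^{n+1}$ for every $n$;
\item a topological criterion for a strongly pseudoconvex domain to be a
      complete bounded immersed submanifold of a given $\C^N$;
\item proper holomorphic immersions of these domains into $\C^N$ under the same
      criterion.
\end{itemize}

Throughout, $D$ is a connected, relatively compact, strongly pseudoconvex domain
with smooth boundary in a Stein manifold of dimension $n\ge1$. A map on $\cD$ is
called holomorphic if it is holomorphic on a neighborhood of $\cD$.

\begin{introtheorem}\label{thm:main}
Let $N>n$, and let $F_0\colon\cD\to\B^N$ be a holomorphic immersion.
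\begin{enumerate}[\rm(1)]
\item $F_0$ can be approximated, uniformly on compact subsets of $D$, by
      complete proper holomorphic immersions $D\to\B^N$ which extend
      continuously to $\cD$.
\item $F_0$ can be approximated, uniformly on $\cD$, by continuous maps which
      are complete holomorphic immersions on $D$.
\item $F_0$ can be approximated, uniformly on compact subsets of $D$, by proper
      holomorphic immersions $D\to\C^N$.
\end{enumerate}
\end{introtheorem}

In dimension $n\ge2$, earlier constructions give up either the codimension or
the complex structure. Products of curves lie in $\C^{2n}$. Drinovec Drnov\v sek
\cite{DD} embedded every strongly pseudoconvex domain of $\C^n$ properly and
completely in $\B^N$ for $N$ large. Globevnik \cite{Gl} constructed complete
closed hypersurfaces of $\B^{n+1}$, and Alarc\'on, Globevnik and L\'opez
\cite{AGL} obtained some control of their topology, but the complex structure of
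these hypersurfaces cannot be prescribed. See \cite{A} for a survey and
\cite{AF2} for recent work on curves. Without completeness, proper holomorphic
\emph{maps} into $\B^{n+1}$ were found by Dor \cite{Dor} and Hakim \cite{H}, and
proper immersions by Drinovec Drnov\v sek and Forstneri\v c \cite{DF} for
$N\ge2n$, the range in which a generic map is an immersion. To our knowledge, the
ball $\B^n$, $n\ge 2$, has not been realized before as a complete bounded
hypersurface.

Together with the immersion theorem of Eliashberg and Gromov, the theorem gives
the following answer to Yang's question for these domains.

\begin{introcorollary}\label{cor:main}
The following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $D$ admits a complete proper holomorphic immersion into $\B^N$.
\item $D$ admits a complete bounded holomorphic immersion into $\C^N$.
\item $N>n$, and there is a continuous injective map of complex vector bundles
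      $TD\to D\times\C^N$.
\end{enumerate}
They hold with $N=n+1$ if $D\subset\C^n$, and with $N=\lfloor 3n/2\rfloor$ for
every $D$ of dimension $n\ge2$.
\end{introcorollary}

As in the work of L\o w \cite{L}, Forstneri\v c \cite{F1} and Nadirashvili
\cite{N}, we repeatedly add a rapid oscillation orthogonal to the position
vector. When $N<2n$, such an oscillation in general creates singular points which
no small perturbation removes. To avoid them we change one coordinate at a time,
as in the Eliashberg--Gromov method of removing singularities \cite[\S2.1]{Gr}.
We add only functions whose differential lies in the span of the differentials of
the other coordinates. The main point is that such functions are produced by
universal differential operators, even where the other coordinates have large
corank (Lemma~\ref{lem:op}). This is in the spirit of Gromov's algebraic solution
of underdetermined linear equations \cite[\S2.3.8]{Gr}. The operators require the
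other coordinates to form a finite map. We maintain this condition uniformly,
following the idea of Donaldson's estimated transversality \cite{Don}, with the
Lov\'asz local lemma in place of his globalization argument.

The method gives no control on double points. It does not decide whether $\B^n$,
$n\ge2$, admits a complete bounded holomorphic \emph{embedding} into $\C^{n+1}$.

\section{Preliminaries}\label{sec:prelim}

We write $B_r$ for the ball of radius $r$ about $0\in\C^n$. A holomorphic map $G$
from an open subset of $\C^n$ to $\C^p$ is \emph{finite} at $x$ if $x$ is
isolated in $G^{-1}(G(x))$. We call $G$ \emph{curved} at $x$ if its composition
with every linear surjection $\C^p\to\C^{p-1}$ is finite at $x$. Equivalently,
$G$ maps no germ of a complex curve through $x$ into an affine line.

Both conditions are open in the pair $(G,x)$. If $G$ is finite at $x$, then so is
$\ell\circ G$ for some linear map $\ell\colon\C^p\to\C^n$. A map to $\C^n$ which
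is finite at $x$ is a branched covering near $x$, whose degree is called its
multiplicity.

\begin{lemma}\label{lem:op}
For each $d\ge1$ there are finitely many linear differential operators $L_l[\pi]$
and $A_{lj}[\pi]$ on $\C^n$, whose coefficients are fixed polynomials in the
derivatives of positive order of a map $\pi=(\pi_1,\dots,\pi_n)$, such that:
\begin{enumerate}[\rm(1)]
\item for all holomorphic $\pi$ and $\psi$,
\begin{equation}\label{eq:op}
   d\bigl(L_l[\pi]\psi\bigr)=\sum_{j=1}^n\bigl(A_{lj}[\pi]\psi\bigr)\,d\pi_j;
\end{equation}
\item if $\pi$ is finite of multiplicity $d$ at $x$, then $(L_l[\pi]\psi)(x)\ne0$
      for some $l$ and some $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=n(d-1)$. Consider operators with their coefficients written on the right,
\[
  L=\sum_{|\alpha|\le s}\partial^\alpha\circ u_\alpha,\qquad
  A_j=\sum_{|\beta|\le s+1}\partial^\beta\circ u_{j\beta}.
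\]
For a function $f$ we have
$f\circ\partial^\beta=\sum_{\gamma\le\beta}(-1)^{|\gamma|}\binom\beta\gamma
\partial^{\beta-\gamma}\circ(\partial^\gamma f)$. Hence the identities
\begin{equation}\label{eq:system}
  \partial_i\circ L=\sum_j(\partial_i\pi_j)\circ A_j\qquad(i=1,\dots,n)
\end{equation}
form a linear system $\mathsf M u=0$ in which no derivative of
$u=(u_\alpha,u_{j\beta})$ occurs. The entries of $\mathsf M$ belong to the ring
$\mathsf R$ of polynomials in the derivatives of $\pi$ of orders $1,\dots,s+2$.
Take finitely many generators of the kernel of $\mathsf M$ over $\mathsf R$, and
let $L_l[\pi]$, $A_{lj}[\pi]$ be the corresponding operators. Then (1) holds.

To prove (2), let $\pi$ have multiplicity $d$ at $0$. Set $\pi_P=\pi+P$, where
$P$ is a small polynomial map of degree at most $s+2$. We first solve
\eqref{eq:system} for $\pi_P$, with coefficients holomorphic in $(x,P)$ near
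$(0,0)$. The map $(x,P)\mapsto(\pi_P(x),P)$ is a $d$-sheeted branched covering
there. So each coordinate $x_i$ satisfies an equation
\begin{equation}\label{eq:monic}
  p_i(x_i)=0,\qquad p_i(T)=T^d+\sum_{k<d}b_{ik}T^k,
\end{equation}
where the $b_{ik}$ are holomorphic functions of $(\pi_P(x),P)$.

For a monic polynomial $p$ of degree $d$ in one variable, put
\[
  \Lambda_p\psi=\sum_{k=1}^d(-1)^{k-1}p^{(k)}\psi^{(d-k)}.
\]
Then $(\Lambda_p\psi)'=p'\psi^{(d)}$ and $\Lambda_p1=\pm d!$. Regarding
$b=(b_{ik})$ as independent constants, let
$W(x,b)=\Lambda_{p_1}\cdots\Lambda_{p_n}\psi$, where $\Lambda_{p_i}$ acts in the
variable $x_i$. These operators commute. Hence $\partial W/\partial x_i$ is
$p_i'(x_i)$ times an operator of order at most $s+1$ applied to $\psi$.

Now substitute $b=b(\pi_P(x),P)$ in $W$ and call the result $L\psi$.
Differentiating \eqref{eq:monic} with $P$ fixed gives
$p_i'(x_i)\,dx_i=-\sum_kx_i^k\,db_{ik}$. Thus $d(L\psi)$ is a combination of the
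$db_{ik}$, and hence of the components of $d\pi_P$, with coefficients of order at
most $s+1$ in $\psi$. This solves \eqref{eq:system}, and $L1=\pm(d!)^n$.

The map which sends $(x,P)$ to the derivatives of $\pi_P$ at $x$ of orders
$1,\dots,s+2$ is a submersion. So the ring of holomorphic germs in $(x,P)$ is
flat over $\mathsf R$, and our solution is a combination of the chosen generators
with holomorphic coefficients $\psi_l$. At $P=0$ this reads
$L=\sum_lL_l[\pi]\circ\psi_l$. Since $L1\ne0$, some $L_l[\pi]\psi_l$ does not
vanish at $0$.
\end{proof}

The next lemma says that a random function of this kind, together with $\pi$,
forms a curved map. Let $B=B_{r_0}$ be a fixed ball.

\begin{lemma}\label{lem:random}
Let $\cP$ be a compact set of holomorphic maps $\pi\colon B\to\C^n$ which vanish
and are finite at $0$. There exist $r\in(0,r_0/2)$, an integer $k_0$, and, for
each $\pi\in\cP$, an operator $L=L_l[\pi]$ from a fixed finite list and a
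functional $q_\pi$ on holomorphic functions on $B$, with the following
properties.
\begin{enumerate}[\rm(1)]
\item $q_\pi$ is $1$-Lipschitz for the supremum norm.
\item For all $C_1,\eta>0$, every limit of maps $(\pi,h)$ with $\pi\in\cP$,
      $|h|\le C_1$ and $q_\pi(h)\ge\eta$ is curved at each point of $B_r$.
\item Let $h$ and $g$ be holomorphic on $B$, with $|h|\le C_1$ and
      $C_1^{-1}\le|g|\le C_1$. If $\psi$ is uniformly distributed in the unit
      ball of the space of polynomials of degree at most $k_0$, then
      \[
        \Prob\bigl(q_\pi(h+L(g\psi))<\eta\bigr)\le C_2\eta\qquad(\eta>0),
      \]
      where $C_2$ depends only on $\cP$ and $C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Covering $\cP$ by finitely many small compact subsets, we may assume the
following. There are a ball $B'\subset B_{r_0/2}$ centered at $0$, a number $t>0$
and an integer $d$ such that, for all $\pi\in\cP$:
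\begin{itemize}
\item some coefficient of one of the operators $L=L_l[\pi]$ of
      Lemma~\ref{lem:op}, written in the usual way, is bounded away from zero
      on $B'$;
\item $|\pi|>4t$ on $\partial B'$, and $\pi|_{B'}$ has degree $d$ over $B_{4t}$.
\end{itemize}
Choose $r$ so that $B_r\subset B'$ and $|\pi|<t$ on $B_r$. For $y\in B_{4t}$, let
$Z_h(y)$ be the set of values of $h$ on $B'\cap\pi^{-1}(y)$. It is the set of
roots of a monic polynomial $W_h(y,\cdot)$ of degree $d$, with coefficients
holomorphic in $y$. Define
\[
  q_\pi(h)=\inf_{y,v,\alpha,\beta}\ \max_{|\tau|\le t}\
  \dist\bigl(\alpha+\beta\tau,\ Z_h(y+\tau v)\bigr),
\]
where $|y|\le t$, $|v|=1$ and $\alpha,\beta\in\C$. Then (1) is clear.

Suppose that $(\pi,h)$ maps a curve through $x\in B_r$ into a line. Since $\pi$
is finite at $x$, the line has the form $\tau\mapsto(y+\tau v,\alpha+\beta\tau)$
with $y=\pi(x)$. The function $W_h(y+\tau v,\alpha+\beta\tau)$ vanishes for small
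$\tau$, hence for $|\tau|\le t$. So $q_\pi(h)=0$. As an infimum of continuous
functions, $q_\pi(h)$ is upper semicontinuous in $(\pi,h)$. This proves (2).

For (3), put $\tilde h=h+L(g\psi)$, $k=2nd+3$ and $\tau_j=jt/k$ for
$1\le j\le k$. We may assume $\eta<1$. The function $\tilde h$ is uniformly
bounded on $B'$, so the set $Z_{\tilde h}(y)$ is uniformly $1/d$-H\"older in
$y\in B_{3t}$. Fix an $\eta^d$-dense set of pairs $(y,v)$ with at most
$C\eta^{-4nd}$ elements. If $q_\pi(\tilde h)<\eta$, then for one of these pairs
there are points $x_j\in B'\cap\pi^{-1}(y+\tau_jv)$ such that
$(\tilde h(x_j))_j\in\C^k$ lies within $C\eta$ of the plane
$\{(\alpha+\beta\tau_j)_j\}$.

For each pair there are at most $d^k$ choices of $(x_j)$, and the mutual
distances of the $x_j$ are bounded below. By Hermite interpolation, if $k_0$ is
large, the linear map $\psi\mapsto(L(g\psi)(x_j))_j$ is bounded and has a
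uniformly bounded right inverse. So each choice has probability at most
$C\eta^{2(k-2)}=C\eta^{4nd+2}$. Summing over the choices gives (3).
\end{proof}

\subsection*{Rescaling near the boundary}
By Forn\ae ss' embedding theorem \cite{Fo}, we may assume that
$D=X\cap\{\rho<0\}$. Here $X$ is a closed complex submanifold of some $\C^\nu$,
the function $\rho$ is smooth with positive definite real Hessian near the
compact convex set $\{\rho\le0\}$, and $d\rho|_{TX}\ne0$ on $\partial D$.

We shall use a large parameter $m$. In Section~\ref{sec:proof} we shall also be
given certain \emph{data}, on which our estimates must not depend.
A \emph{constant}, such as $C$ or $c$, is a positive number independent of $m$
and of the data. It may depend on $D$, on $F_0$ and on the indices attached to
it. Each estimate is asserted for $m$ beyond a threshold, and this threshold,
like the terms $o(1)$ as $m\to\infty$, may depend on everything.

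Set $\Omega=X\cap\{\rho<1/m\}$. For $z,a\in\Omega$ and $v\in\C^\nu$ put
\[
  |v|_z^2=m|v|^2+m^2|\partial\rho(z)v|^2,\qquad \lambda(z,a)=1+|z-a|_a .
\]
Since $\partial\rho$ is Lipschitz and $\lambda(z,a)\ge1+\sqrt m\,|z-a|$,
\begin{equation}\label{eq:temperate}
  \frac{|v|_a}{C\lambda(z,a)}\le|v|_z\le C\lambda(z,a)|v|_a,\qquad
  \lambda(a,z)\le C\lambda(z,a)^2 .
\end{equation}

Let $\xi_z\colon\C^\nu\to\C^n$ be the affine map which projects $w-z$
orthogonally to $T_zX$ and then applies a linear isometry from
$(T_zX,|\cdot|_z)$ to $\C^n$. Let $\theta_z$ be the inverse of $\xi_z|_X$ near
$z$. We write
\[
  \nabla^jf(z)=d^j(f\circ\theta_z)(0).
\]
Fix a constant $r_0$ such that $B=B_{r_0}$ satisfies
$\theta_a(\overline B)\subset\Omega$ for all $a\in\partial D$.

The Euclidean derivatives of $\theta_z$ of order $j\ge1$ are $O(m^{-j/2})$, and
the angle between $T_zX$ and $T_aX$ is $O(|z-a|)$. With \eqref{eq:temperate},
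this gives a constant $c_0$ with the following property.
\begin{equation}\label{eq:charts}
\parbox{0.86\textwidth}{If $|z-a|<c_0$, then $\xi_a$ is a coordinate system near
$z$. Moreover, $\xi_a(z)$ and the derivatives of order $j$ at $z$ of the two
transition maps between $\xi_a$ and $\xi_z$ are bounded by
$C_j\lambda(z,a)^{C_j}$.}
\end{equation}

For $a\in\partial D$ let $\Phi_a(z)=2\partial\rho(a)(z-a)$. By convexity,
$\Re\Phi_a(z)\le\rho(z)-c|z-a|^2$. Hence on $\{\rho<2/m\}$ the function
$3-m\Phi_a$ has positive real part and modulus at least $c\lambda(z,a)$. By
Cauchy's estimates, the \emph{peak function} $g_a=\exp(-\sqrt{3-m\Phi_a})$
satisfies
\begin{equation}\label{eq:peak}
  |\nabla^jg_a(z)|\le C_je^{-c\sqrt{\lambda(z,a)}}\quad\text{on }\Omega,\qquad
  |g_a|\ge c\quad\text{on }\theta_a(B).
\end{equation}

For a constant $r$, an \emph{$r$-net} is a finite set $\A\subset\partial D$ such
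that the sets $\theta_a(B_r)$, $a\in\A$, cover $\partial D$, and
\begin{equation}\label{eq:net}
  \#\{a\in\A:\lambda(z,a)\le R\}\le CR^C\qquad(z\in\Omega,\ R\ge1).
\end{equation}
A maximal set with $|a-b|_a\ge cr$ for all $a\ne b$ is an $r$-net if $c$ is
small. Indeed, \eqref{eq:net} follows from \eqref{eq:temperate} by comparing
volumes of $|\cdot|_z$-balls in $\C^\nu$.

A bounded family of holomorphic maps on $B$ is \emph{uniformly finite}
(resp.\ \emph{uniformly curved}) if it lies in a compact set, independent of $m$
and of the data, of maps which are finite (resp.\ curved) at $0$. By openness and
Montel's theorem, these properties survive perturbations smaller than a suitable
constant. They also survive linear changes of the target which are bounded
together with their inverses.

\section{Proof of the main theorem}\label{sec:proof}

Fix $F_0$ and a point $o\in D$. Let $\I$ be the set of holomorphic immersions
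$\cD\to\C^N$ whose normal bundle is topologically isomorphic to that of $F_0$.
For $F\in\I$, let $\dist_F$ be the distance of the induced metric. The theorem
will follow by iterating the next proposition. It is essential that $c$ does not
depend on $F$.

\begin{proposition}\label{prop:main}
There is $c\in(0,1)$, depending only on $D$ and $F_0$, with the following
property. Let $F\in\I$, let $\delta\colon\cD\to(0,1]$ be Lipschitz, let
$v\colon\cD\to\C^N$ be continuous, let $K\subset D$ be compact, and let
$\epsilon>0$. Then there is $F'\in\I$ such that
\begin{enumerate}[\rm(1)]
\item $|F'-F|<\epsilon$ on $K$;
\item $|F'-F|\le\delta$ and $|\langle F'-F,v\rangle|<\epsilon$ on $\cD$;
\item $|F'-F|\ge c\delta$ on $\partial D$;
\item $\dist_{F'}(o,\partial D)\ge\dist_F(o,\partial D)+c\min\delta$.
\end{enumerate}
\end{proposition}

The data mentioned in Section~\ref{sec:prelim} are $(F,\delta,v,K,\epsilon)$.
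We extend $\delta$ and $v$ to a neighborhood of $\cD$.

\subsection*{Oscillation in one direction}
A \emph{scale} is a family of Hermitian norms $\|\cdot\|_z$ on $\C^N$,
$z\in\Omega$, such that
\[
  \|y\|_z\le C\lambda(z,a)^C\|y\|_a,\qquad m^{-C}|y|\le\|y\|_z\le m^C|y|.
\]
The dual norm on linear functionals is denoted by $\|\cdot\|_z^*$. A holomorphic
map $G\colon\Omega\to\C^N$, depending on $m$, is \emph{tame} for this scale if
\[
  \|\nabla^jG(z)\|_z\le C_j\quad(j\ge1),\qquad
  |dG(w)|\ge m^{-C}|w|\quad(w\in T\Omega).
\]
In particular, a tame map is an immersion. Its \emph{blow-up} at $a\in\partial D$
is the map $G_a=G\circ\theta_a-G(a)$ on $B$, written in any
$\|\cdot\|_a$-orthonormal basis. The blow-ups are uniformly bounded. We say that
$G$ is uniformly curved on $E\subset\partial D$ if the family $(G_a)_{a\in E}$ is.

A map $S\colon\Omega\to\C^N$ with $|S|\le1$ is an \emph{amplitude} for the scale
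if it satisfies the following two conditions. First, there are finitely many
disjoint compact sets $K_i\subset X$ and vectors $e_i\ne0$, all independent of
$m$, such that $S$ takes values in $\C e_i$ on $K_i$ and vanishes outside
$\bigcup K_i$. Second,
\begin{equation}\label{eq:slow}
  \|S(a)-S(z)\|_z\le m^{-1/5}\lambda(z,a)\qquad(z,a\in\Omega).
\end{equation}
An amplitude defines new norms $\|\cdot\|'_z$, whose duals are given by
\begin{equation}\label{eq:newscale}
  \ell\longmapsto\bigl((\|\ell\|_z^*)^2+|\ell(S(z))|^2\bigr)^{1/2}.
\end{equation}
They form a scale by \eqref{eq:slow}. Note that $\|y\|'_z\le\|y\|_z$, and that
$\|S(z)\|'_z=t/\sqrt{1+t^2}$ with $t=\|S(z)\|_z$.

\begin{lemma}\label{lem:step}
Let $G$ be tame, and uniformly curved on a possibly empty set
$E\subset\partial D$. Let $S$ be an amplitude and $\eta_0$ a constant. Assume that
\begin{itemize}
\item[$(*)$] the projections of $G_a$ along $S(a)$, for $a\in\partial D$ with
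$S(a)\ne0$, are uniformly finite.
\end{itemize}
Then there are a net $\A$ and holomorphic functions $f_a$ on $\Omega$ such that
\[
   G'=G+\sum_{a\in\A}f_a\,S(a)
\]
has the following properties.
\begin{enumerate}[\rm(1)]
\item $|\nabla^jf_a(z)|\le C_{j,M}\lambda(z,a)^{-M}$ for all $j,M\ge0$. These
      constants and those of the net depend neither on $\eta_0$ nor on the size
      of $S$.
\item $G'$ is tame for the new scale, and the normal bundles of $G$ and $G'$ are
      isomorphic.
\item For the new scale, $G'$ is uniformly curved on
      $E\cup\{b\in\partial D:\|S(b)\|_b\ge\eta_0\}$.
\end{enumerate}
\end{lemma}

Condition $(*)$ is automatic when $E=\partial D$.

\begin{proof}
Let $a\in\partial D$ with $S(a)\ne0$. By $(*)$ and compactness, there is a linear
map $\ell_a\colon\C^N\to\C^n$ with $\ell_a(S(a))=0$ and $|\ell_a(y)|\le\|y\|_a$
such that, for
\[
   \pi_a=\ell_a\circ(G-G(a)),
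\]
the maps $\pi_a\circ\theta_a$ lie in a fixed compact set $\cP$ of maps which
vanish and are finite at $0$. Lemma~\ref{lem:random} gives $r$, $k_0$, operators
$L_a$ and functionals $q_a$. Let $\A$ be an $r/2$-net.

We compute $L_a$ in the coordinates $\xi_a$, so its coefficients are meromorphic
on $\Omega$. To clear the poles, fix finitely many holomorphic vector fields on
$X$ which span $TX$ along $\cD$. Let $x_1,\dots,x_n$ be Euclidean orthonormal
coordinates on $T_aX$, composed with the orthogonal projection. Among the fixed
fields choose $V_1,\dots,V_n$ such that $J_a=\det(V_ix_j)$ satisfies
$|J_a(a)|\ge c$. By Cramer's rule, the coordinate fields of $\xi_a$, multiplied
by $J_a$, are combinations of the $V_i$ with locally uniformly bounded
holomorphic coefficients. Hence, for a large constant integer $\mu$, the function
\[
   f_a=L_a\bigl(J_a^\mu\,g_a\cdot(\psi_a\circ\xi_a)\bigr)
\]
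is holomorphic on $\Omega$, and so are the coefficients $\alpha_{aj}$ in the
identity $df_a=\sum_j\alpha_{aj}\,d\pi_{a,j}$ given by \eqref{eq:op}. Here
$\psi_a$ is a polynomial in the unit ball of Lemma~\ref{lem:random}\,(3), to be
chosen below. If $S(a)=0$, put $f_a=0$.

\emph{Proof of (1).} For $j\ge1$, tameness gives
$|\nabla^j\pi_a(z)|\le C_j\lambda(z,a)^C$. If $|z-a|<c_0$, then \eqref{eq:charts}
and \eqref{eq:peak} bound $\nabla^jf_a(z)$ by a power of $\lambda(z,a)$ times
$C_je^{-c\sqrt{\lambda(z,a)}}$. If $|z-a|\ge c_0$, we express $f_a$ by means of
the fields $V_i$. Every term then contains $g_a$ or one of its derivatives, and
the other factors are bounded by powers of $m$. Since
$\lambda(z,a)\ge c_0\sqrt m$, the same bound holds. This proves (1), and the same
estimate for the $\alpha_{aj}$.

\emph{Proof of (2).} By \eqref{eq:slow}, $\|S(a)\|'_z\le2\lambda(z,a)$. So (1)
and \eqref{eq:net} give $\|\nabla^jG'(z)\|'_z\le C_j$ for $j\ge1$. Collecting the
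terms with $a\in K_i$, we get
\[
   dG'=\Bigl(I+\sum_ie_i\otimes\beta_i\Bigr)\,dG,
\]
where $\beta_i(z)$ is a linear functional with $\beta_i(z)(e_i)=0$ and
$|e_i\otimes\beta_i|\le m^C$. At each point, all but at most one of the $\beta_i$
are smaller than any negative power of $m$, because the $K_i$ are disjoint. The
matrix $I+e_i\otimes\beta_i$ has the inverse $I-e_i\otimes\beta_i$. Hence the
matrix in parentheses has an inverse bounded by $m^C$. This proves (2).

\emph{Proof of (3).} By (1) and \eqref{eq:slow}, for $b\in\partial D$,
\begin{equation}\label{eq:small}
  \|G'-G\|_b\le C\bigl(\|S(b)\|_b+m^{-1/5}\bigr)\quad\text{on }\theta_b(B).
\end{equation}
We may decrease $\eta_0$. Then \eqref{eq:small} shows that $G'$ is uniformly
curved on $\{b\in E:\|S(b)\|_b<\eta_0\}$, whatever the $\psi_a$ are.

It remains to treat the points $b$ with $\|S(b)\|_b\ge\eta_0$. Let $\A'$ be the
set of $a\in\A$ for which $\theta_a(B_{r/2})$ contains such a point. By
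\eqref{eq:slow}, $\|S(a)\|'_a\ge c\eta_0$ for $a\in\A'$. Choose a functional
$\ell_a^0$ of norm one for $\|\cdot\|'_a$ with $\ell_a^0(S(a))=\|S(a)\|'_a$, and
put
\[
  h_a=\ell^0_a\bigl(G'\circ\theta_a-G(a)\bigr)
     =\ell^0_a\bigl(G\circ\theta_a-G(a)\bigr)
      +\sum_{a'\in\A}\ell^0_a(S(a'))\,f_{a'}\circ\theta_a .
\]
The first term is bounded and does not depend on the polynomials. The term with
index $a'$ depends only on $\psi_{a'}$ and is bounded by $C_M\lambda(a,a')^{-M}$.
The term with index $a$ has the form $L_a(g\psi_a)$, with $|g|$ bounded above and
below by constants. By Lemma~\ref{lem:random}\,(3) and Lemma~\ref{lem:app} in the
appendix, we can choose the polynomials so that $q_a(h_a)\ge\eta_*$ for all
$a\in\A'$, where $\eta_*$ is a constant.

By Lemma~\ref{lem:random}\,(2), the maps $(\pi_a\circ\theta_a,h_a)$ now lie in a
fixed compact set of maps which are curved on $B_r$. Let $a\in K_i$. Since
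$\ell_a(e_i)=0$, the map $\ell_a$ still has norm at most one for $\|\cdot\|'_a$,
and $\ell_a(G'-G)=o(1)$ on $\theta_a(B)$. So, up to a translation and an error
$o(1)$, the map $(\pi_a\circ\theta_a,h_a)$ is the image of the blow-up $G'_a$
under the bounded linear map $(\ell_a,\ell_a^0)$. A map is curved wherever one of
its linear images is. Therefore the $G'_a$, $a\in\A'$, lie in a fixed compact set
of maps which are curved on $\overline B_{r/2}$. Finally, for
$b\in\theta_a(B_{r/2})$, the blow-ups $G'_b$ and $G'_a$ differ by a change of
coordinates in the source and an affine map of the target, both bounded together
with their inverses. This proves (3).
\end{proof}

\subsection*{The initial immersion}
The projections of $F$ may be arbitrarily degenerate, so we cannot apply
Lemma~\ref{lem:step} to $F$ with uniform constants. We first construct a model
near $F_0$, and then transplant it.

\begin{lemma}\label{lem:model}
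There are holomorphic maps $u\colon\Omega\to\C^N$ with $|\nabla^ju|\le C_j$ for
all $j\ge0$, such that the maps $u\circ\theta_a$, $a\in\partial D$, are uniformly
curved, and $H=F_0+m^{-1/4}u$ belongs to $\I$ and satisfies
$|dH(w)|\ge m^{-C}|w|$.
\end{lemma}

\begin{proof}
Define norms by
\[
  (\|\ell\|_z^*)^2=\max_{w\in T_zX,\ |w|_z=1}|\ell(dF_0(w))|^2+m^{-2}|\ell|^2 .
\]
Then $\|y\|_z\le m|y|$. A vector $w\in T_aX$ with $|w|_a=1$ differs from its
projection $w'\in T_zX$ by $O(\lambda(z,a)/m)$, and the same is true of
$dF_0(w)$ and $dF_0(w')$. So these norms form a scale. The map $F_0$ is tame for
it, because $\nabla^jF_0=O(1/m)$ for $j\ge2$.

Since $N>n$, there are smooth functions $\chi_1,\dots,\chi_p\colon X\to[0,1]$
with small compact supports, and unit vectors $e_1,\dots,e_p$, such that the sets
$\{\chi_i=1\}$ cover $\partial D$ and $e_i$ is nowhere tangent to $F_0$ on the
support of $\chi_i$. Let $a\in\partial D$ lie in this support. Every functional
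$\omega$ on $T_aX$ equals $\ell\circ dF_0$ for some $\ell$ with $\ell(e_i)=0$ and
$|\ell|\le C|\omega|$. Then $\|\ell\|_a^*$ is comparable to the norm of $\omega$
dual to $|\cdot|_a$. Thus the blow-up of $F_0$ at $a$, projected along $e_i$, has
a uniformly injective differential at $0$. Also $\|e_i\|_a\ge cm$, as one sees
from a functional which annihilates $dF_0(T_aX)$.

Apply Lemma~\ref{lem:step} successively with $S=\eta_im^{-1}\chi_ie_i$,
$i=1,\dots,p$. By \eqref{eq:small} we can choose the constants $\eta_i$, one
after another, so small that the differentials just considered remain uniformly
injective. So $(*)$ holds at every step. In the $i$-th step we take for $\eta_0$
a small multiple of $\eta_i$, and we gain uniform curvedness on
$\partial D\cap\{\chi_i=1\}$. The resulting map is uniformly curved on
$\partial D$.

Next apply the lemma $N$ more times, with $S$ equal to $m^{-1/4}$ times each
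standard basis vector of $\C^N$. Call the result $H$. The final scale is
comparable to $m^{1/4}|\cdot|$. The bounds on $u=m^{1/4}(H-F_0)$ follow from
Lemma~\ref{lem:step}\,(1). Since $F_0\circ\theta_a-F_0(a)=O(m^{-1/2})$, the maps
$u\circ\theta_a$ are uniformly curved.
\end{proof}

Now let $F\in\I$. On a Stein neighborhood of $\cD$, choose a holomorphic
subbundle $\mathcal N$ of the trivial bundle $\C^N$ complementary to $dF_0(TX)$.
Topologically isomorphic holomorphic vector bundles on a Stein manifold are
holomorphically isomorphic (the Oka--Grauert principle, \cite[Chapter~5]{F2}). So
near $\cD$ there is a holomorphic isomorphism $\iota$ of $\mathcal N$ onto a
subbundle complementary to $dF(TX)$. The maps
\[
  \Theta_0(z,y)=F_0(z)+y,\qquad\Theta(z,y)=F(z)+\iota(y)\qquad(y\in\mathcal N_z)
\]
are locally biholomorphic near the zero section. Put
\[
  G_0(z)=\Theta\bigl(\Theta_0^{-1}(H(z))\bigr),
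\]
using the branch of $\Theta_0^{-1}$ which sends $F_0(z)$ to $(z,0)$. Locally,
$G_0$ is the composition of $H$ with a biholomorphic map. Hence $G_0\in\I$ and
$|dG_0(w)|\ge m^{-C}|w|$.

We have $G_0(z)=\Psi(z,m^{-1/4}u(z))$, where $\Psi(z,y)=F(z)+M(z)y+O(|y|^2)$ is
holomorphic and independent of $m$, and $M(z)$ is invertible. Put
$\|y\|_z=m^{1/4}|M(z)^{-1}y|$. For large $m$ we have
$\|y\|_z\le2\lambda(z,a)\|y\|_a$, so this is a scale. Moreover
\[
  m^{1/4}M(z)^{-1}\nabla^jG_0(z)=\nabla^ju(z)+o(1)\qquad(j\ge1).
\]
Therefore $G_0$ is tame and uniformly curved on $\partial D$, with constants
which do not depend on $F$. Also $G_0=F+o(1)$ on $\Omega$.

\subsection*{Oscillation orthogonal to $v$}
Let $\epsilon'>0$. Since $\partial D$ has dimension $2n-1$, it is covered by $2n$
finite families of open subsets of $X$, such that the members of each family are
disjoint and $v$ oscillates by less than $\epsilon'$ on each member. For each
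member $U$ choose:
\begin{itemize}
\item a smooth function $\chi_U\colon X\to[0,1]$ with compact support in $U$, in
      such a way that the sets $\{\chi_U=1\}$ cover $\partial D$;
\item a complex hyperplane $\Pi_U\subset\C^N$ orthogonal to some value of $v$ on
      $U$, with an orthonormal basis $e_{U,1},\dots,e_{U,N-1}$.
\end{itemize}
For each family and each $j$, let $S=\delta\sum_U\chi_Ue_{U,j}$, the sum being
over that family. These maps are Lipschitz and independent of $m$. So
\eqref{eq:slow} holds for the scale of $G_0$, and hence for all smaller norms.

Starting from $G_0$, we apply Lemma~\ref{lem:step} once for each of these
$2n(N-1)$ amplitudes. The number of steps does not depend on the data. We obtain
a tame map $G\in\I$ which is uniformly curved on $\partial D$.

Put $Q=G-F$. By Lemma~\ref{lem:step}\,(1), each step adds
$\bigl(\sum_af_a\bigr)S+o(1)$, where $\sum_af_a$ is bounded by a constant and
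tends to zero on compact subsets of $D$. Therefore
\begin{equation}\label{eq:Q}
  |Q|\le C\delta,\quad|\langle Q,v\rangle|\le C\epsilon'\quad\text{on }\Omega,
  \qquad Q=o(1)\quad\text{on compact subsets of }D.
\end{equation}

Let $a\in\partial D$ and choose $U$ with $\chi_U(a)=1$. By \eqref{eq:newscale},
the final scale satisfies $\delta(a)|\ell|\le\|\ell\|_a^*\le C\delta(a)|\ell|$
for all $\ell$ vanishing on the line $\Pi_U^\perp$. The projections of the $G_a$
along this line are uniformly finite, and $F\circ\theta_a=F(a)+o(1)$. Hence there
are linear maps $P_a\colon\C^N\to\C^n$ of norm at most one such that the maps
\[
  Q_a=\delta(a)^{-1}P_a\circ Q\circ\theta_a\qquad(a\in\partial D)
\]
are uniformly finite.

Choose a constant $r<r_0/2$ such that all maps in the corresponding compact set
are finite at every point of $B_{2r}$. Let $Z_a$ be the zero set of $Q_a$ in
$\overline B_r$. By compactness we have:
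\begin{enumerate}[\rm(i)]
\item $\#Z_a\le C$;
\item for each $\eta>0$ there is $c_\eta$ such that $|Q_a|\ge c_\eta$ at all
      points of $B_{r/2}$ whose distance from $Z_a$ is at least $\eta$;
\item the image under $Q_a$ of any path in $\overline B_r$ from $\partial B_r$ to
      $B_{r/2}$ has diameter at least $c$.
\end{enumerate}
Indeed, an isolated zero of a holomorphic map $\C^n\to\C^n$ persists under small
perturbations, with the same total multiplicity. This gives (i) and (ii). If
(iii) failed, a limit map would be constant on a nontrivial continuum.

\subsection*{Moving the zeros off the boundary}
Let $\A$ be an $r/4$-net. For $a\in\A$, choose $w_a\in T_aX$ with $|w_a|\le C$
and $2\partial\rho(a)w_a=1$. Let $\varpi$ be a holomorphic retraction of a
neighborhood of $X$ onto $X$. For complex numbers $t_a$ with $|t_a|\le\eta_1$,
put
\[
  R(z)=\varpi\Bigl(z+\frac1m\sum_{a\in\A}t_ag_a(z)w_a\Bigr)\qquad(z\in\Omega).
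\]
By \eqref{eq:peak} and \eqref{eq:net}, $|R(z)-z|\le C\eta_1/m$, and $dR$ differs
from the identity by at most $C\eta_1$ in the Euclidean norm. The set $\Omega$
contains the Euclidean ball in $X$ of radius $c/m$ about each point where
$\rho<1/(2m)$. So if the constant $\eta_1$ is small, $R$ has a locally
biholomorphic inverse $\sigma\colon X\cap\{\rho<1/(2m)\}\to\Omega$, with
$|\sigma(z)-z|\le C\eta_1/m$. We may also assume that $\sigma$ maps
$\partial D\cap\theta_a(B_{r/4})$ into $\theta_a(B_{r/2})$.

Since $2\partial\rho(z)\,d\varpi_z(w_a)=1+O(|z-a|)$, we have
\[
  m\rho\circ R=m\rho+\Re\sum_{a\in\A}t_ag_a+o(1).
\]
Apply Lemma~\ref{lem:app}, with the $t_b$ uniformly distributed in the disc of
radius $\eta_1$, and with
\[
  h_{ab}=t_b\,g_b\circ\theta_a,\qquad
  q_a(h)=\min_{\zeta\in Z_a}\bigl|m\rho(\theta_a(\zeta))+\Re h(\zeta)\bigr|
  \quad(Z_a\ne\emptyset).
\]
Its hypotheses follow from (i) and \eqref{eq:peak}. We obtain numbers $t_a$ such
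that $|m\rho\circ R\circ\theta_a|\ge c$ on $Z_a$ for every $a\in\A$. Set
\[
  F'=G\circ\sigma .
\]
This is an immersion of $\cD$. It belongs to $\I$, because $\sigma$ is homotopic
to the inclusion. Since $F'-F=Q\circ\sigma+o(1)$, \eqref{eq:Q} gives (1) and (2)
of Proposition~\ref{prop:main}, with $C\delta$ in place of $\delta$, if
$\epsilon'$ is small and $m$ is large.

Let $b\in\partial D$, choose $a\in\A$ with $b\in\theta_a(B_{r/4})$, and write
$\sigma(b)=\theta_a(\zeta)$. The function $m\rho\circ R\circ\theta_a$ is
$C$-Lipschitz and vanishes at $\zeta\in B_{r/2}$. So the distance from $\zeta$ to
$Z_a$ is at least a constant, and (ii) gives $|Q(\sigma(b))|\ge c\delta(a)$. This
proves (3).

Next let $\gamma$ be a path in $\cD$ from $o$ to $b$. A final portion of
$\sigma\circ\gamma$ runs in $\theta_a(\overline B_r)$ from
$\theta_a(\partial B_r)$ to $\theta_a(B_{r/2})$. On it $F$ varies by $o(1)$, so by
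(iii) its image under $G$ has length at least $c\min\delta$. Choose a compact set
$K'\subset D$, independent of $m$, such that $\dist_F(o,D\setminus K')$ is as
close as we wish to $\dist_F(o,\partial D)$. For large $m$, the final portion of
$\gamma$ lies outside $K'$, and $F'=F+o(1)$ in $C^1(K')$. This proves (4), with a
smaller constant. Replacing $\delta$ by $\delta/C$ from the start completes the
proof of Proposition~\ref{prop:main}.

\subsection*{Completeness and properness}
The remaining argument is the usual one; compare \cite{N} and \cite{ADFL}.

\begin{lemma}\label{lem:long}
For $F\in\I$, $\epsilon\in(0,1)$ and $T>0$, there is $F'\in\I$ with
$|F'-F|<\epsilon$ on $\cD$ and $\dist_{F'}(o,\partial D)>T$.
\end{lemma}

\begin{proof}
Put $G_0=F$. For $0\le j<p$, obtain $G_{j+1}$ from $G_j$ by
Proposition~\ref{prop:main}, with $\delta=\epsilon/(2\sqrt p)$, $v=G_j-F$, and
tolerance $\delta^2$. Then $|G_{j+1}-F|^2\le|G_j-F|^2+3\delta^2$, so
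$|G_p-F|<\epsilon$. On the other hand,
$\dist_{G_p}(o,\partial D)\ge c\epsilon\sqrt p/2$. Take $p$ large.
\end{proof}

In each part of Theorem~\ref{thm:main} we construct a sequence $F_j\in\I$,
starting from $F_0$, with $\dist_{F_j}(o,\partial D)>j$. Once $F_j$ is known, we
choose a compact set $K_j\subset D$ with $\dist_{F_j}(o,D\setminus K_j)>j$. We
arrange that the $K_j$ exhaust $D$ and that $K_0$ contains any given compact set.
All later changes are taken so small near $K_j$ that the limit $F$ is as close as
we wish to $F_j$ on $K_j$ and satisfies $|dF(w)|\ge\frac12|dF_j(w)|$ there. Then
$F$ is a complete holomorphic immersion of $D$ which approximates $F_0$. It
remains to specify the steps.

For (2), use Lemma~\ref{lem:long} with a sequence of tolerances of small sum.

For (1), suppose that $\gamma_j=1-|F_j|^2$ is positive on $\cD$. Apply
Proposition~\ref{prop:main} with $v=F_j$ and $\delta=\sqrt{\gamma_j/2}$, and then
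Lemma~\ref{lem:long}. If the tolerances are small, we get $\gamma_{j+1}>0$ on
$\cD$, and
\[
  \gamma_{j+1}\le(1-c^2/4)\,\gamma_j,\qquad|F_{j+1}-F_j|\le\sqrt{\gamma_j}
  \qquad\text{on }\partial D.
\]
By the maximum principle, $F_j$ converges uniformly on $\cD$. The limit satisfies
$|F|=1$ on $\partial D$ and is not constant. Hence it maps $D$ properly into
$\B^N$.

For (3), do the same with $\delta=1$. We can arrange that
$|F_{j+1}|^2\ge|F_j|^2-2^{-j}$ on $\cD$ and $|F_{j+1}|^2\ge|F_j|^2+c^2/2$ on
$\partial D$. Take $K_j$ so large that $|F_j|^2\ge jc^2/2-1$ outside $K_j$. Then
$|F|^2\ge jc^2/2-3$ outside $K_j$, so $F$ is proper. This completes the proof of
Theorem~\ref{thm:main}.

\section{Proof of the corollary}

Clearly (a) implies (b). If (b) holds, the differential of the immersion is an
injective bundle map, so $N\ge n$. If $N=n$, the immersion is a local isometry
from a complete manifold to $\C^n$. It is then a covering map, and it is not
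bounded. Thus (c) holds.

Assume (c). The bundle condition then holds also on a slightly larger strongly
pseudoconvex domain $D'\supset\cD$, since the inclusion $D\subset D'$ is a
homotopy equivalence. The theorem of Eliashberg and Gromov (\cite[\S2.1.5]{Gr},
\cite[Chapter~9]{F2}) states that a Stein manifold of dimension $n<N$, whose
tangent bundle admits an injective complex bundle map to the trivial bundle of
rank $N$, admits a holomorphic immersion into $\C^N$. After a dilation we get a
holomorphic immersion $F_0\colon\cD\to\B^N$, and Theorem~\ref{thm:main}\,(1)
gives (a).

If $D\subset\C^n$, then (c) holds with $N=n+1$. In general, $D$ has the homotopy
type of a CW complex of dimension at most $n$, and the space of injective linear
maps $\C^n\to\C^N$ is $2(N-n)$-connected. So the bundle map exists when
$2(N-n)\ge n-1$. For $n\ge2$, the number $N=\lfloor3n/2\rfloor$ satisfies this
inequality and exceeds $n$.

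\appendix
\section{A lemma to choose the coefficients}

We use the notation of Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:app}
Let $\A$ be a net, let $\A'\subset\A$, and let $\omega_b$, $b\in\A$, be
independent random variables. For $a\in\A'$ and $b\in\A$, let $h_{ab}$ be a
function on $B$ which depends only on $\omega_b$ and satisfies
$|h_{ab}|\le C_M\lambda(a,b)^{-M}$ for every $M$. Let $q_a$ be functionals which
are $1$-Lipschitz for the supremum norm. Suppose that
\[
  \Prob\bigl(q_a(h+h_{aa})<\eta\bigr)\le C\eta\qquad(\eta>0)
\]
whenever $h$ is a sum of some of the $h_{ab}$, $b\ne a$, with these $\omega_b$
held fixed. Then there are a constant $\eta_*>0$ and values of the $\omega_b$
such that $q_a(\sum_bh_{ab})\ge\eta_*$ for all $a\in\A'$.
\end{lemma}

\begin{proof}
The Lov\'asz local lemma \cite[Chapter~5]{AS} states the following. If finitely
many events each have probability at most $p$, if each is mutually independent of
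all but at most $k$ of the others, and if $ep(k+1)\le1$, then with positive
probability none of them occurs.

For $R\ge1$, let $\mathcal E_a$ be the event
\[
   q_a\Bigl(\sum_{\lambda(a,b)\le R}h_{ab}\Bigr)<2\eta .
\]
Its probability is at most $2C\eta$. By \eqref{eq:temperate} and \eqref{eq:net},
it shares a variable $\omega_b$ with at most $C'R^{C'}$ other events. Take
$R=\eta^{-1/(2C')}$. For small $\eta$ the local lemma applies, and we can avoid
all the $\mathcal E_a$. By \eqref{eq:net}, the omitted terms add up to at most
$C_MR^{-M}$ for every $M$. With $M=4C'$ this is less than $\eta$ when $\eta$ is a
small constant. So $\eta_*=\eta$ has the required property.
\end{proof}

\end{document}
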